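# Emergent Qubit Channel and Information Backflow From General Collective Spin Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin in a closed interacting ensemble experiences the other spins as an environment. For one-axis twisting, Carroll, Geller, and Erpenbeck recently described the resulting finite-size decoherence as Gaussian dephasing of a nonlinear qubit. Here we derive the emergent channel for every permutation-invariant few-body qubit Hamiltonian with mean-field scaling, starting from any pure or mixed symmetric product state on a periodic mean-field orbit. The ensemble acts as a classical quasiperiodic drive with two frequencies, which carry static Gaussian noise. We prove that this description reproduces the channel, and every multi-time correlation function of fixed order, with error $O((1+t)/N)$. The description therefore holds for all $t=o(N)$, far beyond the dephasing time $\sqrt N$, and the error bound for correlation functions is optimal. We then show that the trace-distance measure of non-Markovianity accumulated by time $L\sqrt N$ equals $\kappa(L)\sqrt N+o(\sqrt N)$. We give a formula for $\kappa$ and determine exactly when it vanishes. Every nonlinear model has $\kappa>0$ for almost every state in the Bloch ball, unless its mean-field energy depends on a single spin component. One-axis twisting is thus the exceptional case.

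## I. Introduction

The reduced dynamics of an interacting many-body system can rarely be derived with a controlled error on the time scale where decoherence occurs. Collective spin models are a natural place to attempt this. They describe spin squeezing, two-mode condensates, and cavity-mediated interactions, and they reduce to a single nonlinear qubit as $N\to\infty$.

Let $\mathbf R=N^{-1}\sum_i\boldsymbol\sigma_i=2\mathbf J/N$. We consider

$$H=N\,h(\mathbf R)+h_N(\mathbf R).\tag{1}$$

Here $h$ is a real polynomial, $h_N$ is a real polynomial whose degree and coefficients are bounded in $N$, and products are symmetrically ordered. Any permutation-invariant Hamiltonian with finitely many $k$-body couplings, scaled as $N^{1-k}$, has this form, since coincident spin indices contribute only to $h_N$. Examples include the Lipkin-Meshkov-Glick (LMG) model [1], two-axis twisting, and $p$-spin models. The Kitagawa-Ueda (KU) model [2], $H=\chi J_z^2$ with $\chi=2g/(N-1)$, has $h=gz^2/2$. The mean-field Bloch vector obeys

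$$\dot{\mathbf r}=\mathbf v(\mathbf r):=\mathbf B(\mathbf r)\times\mathbf r,\qquad \mathbf B:=2\nabla h.\tag{2}$$

If the other spins start in a state $\rho_0$ with Bloch vector $\mathbf r_0$, spin 1 undergoes the channel

$$\Lambda_t(\rho)={\rm tr}_{2\dots N}\big[e^{-iHt}\,\rho\otimes\rho_0^{\otimes(N-1)}\,e^{iHt}\big].\tag{3}$$

This map is linear in $\rho$. Setting $\rho=\rho_0$ gives the nonlinear qubit.

Carroll, Geller, and Erpenbeck [3] expanded the exact KU solution at fixed $t$ and obtained Gaussian dephasing with time scale $t_\varphi=[N/(4g^2(1-z_0^2))]^{1/2}$. They proposed general collective Hamiltonians as an open direction. Gaussian collapse of the magnetization is also known for the isotropic LMG model [4] and from semiclassical treatments of two-mode condensates [5,6]. More generally, integrable systems are expected to follow a classical ensemble between an Ehrenfest time of order $\sqrt N$ and a revival time of order $N$ [7,8]. This physical picture is not new here. Rigorous mean-field results give a unitary limit at fixed time [9,10], or an error that grows as $e^{ct}/N$ [11,12]. Long-time semiclassical estimates have been developed for wave packets and observables of Schrödinger operators [13–15]. As for memory effects, Dubertrand, Cesa, and Martin [16] found that infinite-range Ising dephasing becomes Markovian for a large environment.

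To our knowledge, these works do not determine the channel (3) for a general interaction on its decoherence time scale. The magnetization alone is not enough, because an input $\rho\ne\rho_0$ takes the system out of the symmetric subspace and brings in a second frequency.

We derive this channel, and the full multi-time process, with an error that grows only linearly in time [Eq. (24)]. We then obtain the large-$N$ law for its information backflow [Eq. (31)] and classify the interactions for which the leading term vanishes. All results are analytical.

## II. Emergent qubit channel in the large-$N$ limit

Brackets denote expectation in $\rho_0^{\otimes N}$, and $K(t)=e^{iHt}Ke^{-iHt}$. For operators, $O(\cdot)$ refers to the operator norm. Implied constants never depend on $N$ or on time. We write $[\mathbf a]$ for the matrix of $\mathbf x\mapsto\mathbf a\times\mathbf x$, and $Z(\phi)=e^{\phi[\mathbf e_z]}$.

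### A. Finite $N$ equations of motion

We define functions of the noncommuting components of $\mathbf R$ by the Weyl calculus [17]:

$$W[f]=\int\hat f(\mathbf k)\,e^{i\mathbf k\cdot\mathbf R}\,d^3k\quad\text{for}\quad f(\mathbf r)=\int\hat f(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}\,d^3k.\tag{4}$$

For complex $\mathbf k$ we have $\|e^{i\mathbf k\cdot\mathbf R}\|\le e^{|{\rm Im}\,\mathbf k|}$. By the Paley-Wiener-Schwartz theorem, $W$ is therefore a distribution supported in the Bloch ball. Multiplying by a fixed cutoff equal to one near the ball defines $W[f]$ for every smooth $f$. On polynomials $W$ gives symmetric ordering, so $H=NW[h]+W[h_N]$.

The constants below are moments of $|\hat f|$. They are bounded by finitely many derivatives of $f$ on a fixed ball, which will allow us to sum over Fourier modes.

For Hermitian $G,G'$ and any $K$, Duhamel's formula gives the standard bounds

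$$\begin{aligned}
\|e^{iG}-e^{iG'}\|&\le\|G-G'\|,&\|e^{iG}e^{iG'}-e^{i(G+G')}\|&\le\tfrac12\|[G,G']\|,\\
\|[K,e^{iG}]\|&\le\|[K,G]\|,&\|[K,e^{iG}]-i[K,G]e^{iG}\|&\le\tfrac12\|[G,[K,G]]\|.
\end{aligned}\tag{5}$$

Since $[\mathbf k\cdot\mathbf R,\mathbf k'\cdot\mathbf R]=(2i/N)(\mathbf k\times\mathbf k')\cdot\mathbf R$, the second bound implies

$$W[f_1]W[f_2]=W[f_1f_2]+O(N^{-1}).\tag{6}$$

Conjugation by $e^{i\mathbf k\cdot\mathbf R}$ sends $\boldsymbol\sigma_i$ to $\boldsymbol\sigma_i+(2/N)\,\mathbf k\times\boldsymbol\sigma_i+O(k^2/N^2)$. Hence

$$iN\big[W[f],\boldsymbol\sigma_i\big]=2W[\nabla f]\times\boldsymbol\sigma_i+O(N^{-1}),\tag{7}$$

and in particular

$$i[H,\boldsymbol\sigma_i]=W[\mathbf B]\times\boldsymbol\sigma_i+O(N^{-1}).\tag{8}$$

Averaging over $i$ gives $i[H,\mathbf R]=W[\mathbf v]+O(N^{-1})$. By (6) and the last bound in (5),

$$i[H,e^{i\mathbf k\cdot\mathbf R}]=i\mathbf k\cdot W[\mathbf v]\,e^{i\mathbf k\cdot\mathbf R}+O\big((k+k^2)/N\big).$$

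Integrating against $\hat f$, we find

$$i\big[H,W[f]\big]=W[\mathbf v\cdot\nabla f]+O(N^{-1}).\tag{9}$$

The flow (2) conserves $I=(h,|\mathbf r|^2)$. The two components of $\hat I=(H/N,\mathbf R^2)$ commute exactly, and $\hat I=W[I]+O(N^{-1})$. By (6), the $s$ derivative of $e^{-isp\cdot\hat I}W[e^{isp\cdot I}]$ is $O(N^{-1})$ for $0\le s\le1$, with a constant polynomial in $p\in\mathbb R^2$. Integrating over $s$ and using Fourier inversion in $p$ gives

$$F(\hat I)=W[F\circ I]+O(N^{-1}),\qquad F\in C_c^\infty(\mathbb R^2).\tag{10}$$

Finally, let $\|K\|_2=\langle K^\dagger K\rangle^{1/2}$, so that $|\langle K_1K_2K_3\rangle|\le\|K_1^\dagger\|_2\|K_2\|\|K_3\|_2$. The observable $\mathbf k\cdot(\mathbf R-\mathbf r_0)$ is an average of independent, bounded, centered variables. Its second and fourth moments are $O(k^2/N)$ and $O(k^4/N^2)$. Expanding the exponential in (4) then gives

$$W[f]=f(\mathbf r_0)+\nabla f(\mathbf r_0)\cdot(\mathbf R-\mathbf r_0)+Q_f,\qquad\|Q_f\|_2,\ \|Q_f^\dagger\|_2=O(N^{-1}).\tag{11}$$

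In particular, $\langle|\hat I-I_0|^2\rangle=O(N^{-1})$, where $I_0=I(\mathbf r_0)$.

### B. Mean field propagator

We call $\mathbf r_0$ *regular* if its trajectory under (2) is periodic and not stationary. On a sphere where $h$ is not constant, $h$ has finitely many critical values, and all other level sets consist of regular orbits. Almost every point of such a sphere is therefore regular. So is almost every point of the Bloch ball, unless $\mathbf v\equiv0$. From now on $\mathbf r_0$ is regular.

Because $\nabla h\times\mathbf r_0\neq0$, the pair $I$ gives coordinates on a small disc transverse to the orbit. The return map preserves $I$, so it is the identity. A neighborhood $\mathcal U$ of the orbit thus has smooth coordinates $(I,\vartheta)\in D\times\mathbb R/2\pi\mathbb Z$, with $\dot\vartheta=\Omega(I)>0$ and $\vartheta(\mathbf r_0)=0$.

A test spin in the mean field rotates according to

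$$\dot T_t=[\mathbf B(\mathbf r(t))]\,T_t,\qquad T_0=1.\tag{12}$$

To put this in Floquet form, let $\mathcal E\in SO(3)$ have first column $\mathbf v/|\mathbf v|$ and third column $\mathbf r/|\mathbf r|$. The matrix $\mathcal E^{\mathsf T}([\mathbf B]\mathcal E-\mathbf v\cdot\nabla\mathcal E)$ is antisymmetric and annihilates $\mathbf e_z$. It therefore equals $w[\mathbf e_z]$ for a smooth scalar function $w$.

Let $\nu(I)$ be the average of $w$ over $\vartheta$. Solve $\Omega\,\partial_\vartheta\beta=w-\nu$ for a smooth periodic $\beta$, and set $P=\mathcal EZ(\beta)$. Then

$$\mathbf v\cdot\nabla P=[\mathbf B]P-\nu P[\mathbf e_z],\qquad P\mathbf e_z=\mathbf r/|\mathbf r|.\tag{13}$$

The solution of (12) along the trajectory starting at $(I,\vartheta)$ is

$$T_t=P(I,\vartheta+\Omega t)\,Z(\nu t)\,P(I,\vartheta)^{\mathsf T}.\tag{14}$$

The second frequency $\nu$ describes precession about the moving Bloch vector, so it is invisible in the magnetization. An analogous angle appears in the torus quantization of spinning particles [18].

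### C. Fourier modes as ladder operators

Treat the two angles in (14) as independent and expand

$$T(\mathbf r;\theta,\phi):=P(I,\vartheta+\theta)Z(\phi)P(I,\vartheta)^{\mathsf T}=\sum_\alpha C_\alpha(\mathbf r)\,e^{i(n\theta+l\phi)}.\tag{15}$$

Here $\alpha=(n,l)\in\mathbb Z\times\{0,\pm1\}$, and $\sum_\alpha C_\alpha=1$. On compact subsets of $\mathcal U$, the matrices $C_\alpha$ and their derivatives decay faster than any power of $|n|$. The transpose of (13) gives $\mathbf v\cdot\nabla T+T[\mathbf B]=(\Omega\partial_\theta+\nu\partial_\phi)T$. Equivalently,

$$\mathbf v\cdot\nabla C_\alpha+C_\alpha[\mathbf B]=i\omega_\alpha C_\alpha,\qquad\omega_\alpha=n\Omega+l\nu.\tag{16}$$

Choose $\eta\in C_c^\infty(D)$ equal to one near $I_0$. Regard it as a function on $\mathcal U$ and extend it by zero, so that $\mathbf v\cdot\nabla\eta=0$. This cutoff also removes any other orbits with the same value of $I$. Extend $\Omega$ and $\nu$ from the support of $\eta$ to real functions in $C_c^\infty(\mathbb R^2)$. Define

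$$\mathbf A_{\alpha,i}=W[\eta C_\alpha]\,\boldsymbol\sigma_i,\qquad\hat\omega_\alpha=\omega_\alpha(\hat I),\qquad\Theta=W[\eta].$$

By (6), (8), (9), and (16), the commutator $[H,\mathbf A_{\alpha,i}]$ equals $W[\eta\,\omega_\alpha C_\alpha]\boldsymbol\sigma_i$ up to order $N^{-1}$. Using (6), (7), and (10) to move the frequency to the right gives

$$[H,\mathbf A_{\alpha,i}]=\mathbf A_{\alpha,i}\,\hat\omega_\alpha+O(\epsilon_\alpha/N),\tag{17}$$

where $\epsilon_\alpha$ decays faster than any power of $|n|$.

Since $\hat\omega_\alpha$ commutes exactly with $H$, the time derivative of $\mathbf A_{\alpha,i}(t)e^{-i\hat\omega_\alpha t}$ is the remainder in (17) multiplied by unitaries. Integrating in time and summing over $\alpha$ yields

$$\Theta\,\boldsymbol\sigma_i(t)=\sum_\alpha\mathbf A_{\alpha,i}\,e^{i\hat\omega_\alpha t}+O(|t|/N).\tag{18}$$

Here we also used $\Theta(t)=\Theta+O(|t|/N)$, which follows from (9).

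The error is linear in time because the frequencies have been kept as operators. Applying (9) directly to a classically evolved function would involve its higher derivatives, which grow with $t$.

### D. Frequency fluctuations as Gaussian noise

We next need a central limit theorem for $\hat\omega_\alpha$ whose error is also linear in time. We adapt Tikhomirov's characteristic-function method [19]. For real $f$, let

$$\Sigma=1-\mathbf r_0\mathbf r_0^{\mathsf T},\qquad\Delta_f^2=\nabla f(\mathbf r_0)\cdot\Sigma\,\nabla f(\mathbf r_0).$$

Suppose that $f(\mathbf r_0)=0$ and $\Delta_f>0$. Set $G=W[f]$ and $\psi(s)=\langle e^{isG}\rangle$ for $s\ge0$. By (11) and permutation symmetry,

$$\psi'(s)=i\langle\ell\,e^{isG}\rangle+O(N^{-1}),\qquad\ell=\nabla f(\mathbf r_0)\cdot(\boldsymbol\sigma_1-\mathbf r_0).$$

Define $W_1$ by (4) with $\mathbf R-\boldsymbol\sigma_1/N$ in place of $\mathbf R$. It acts trivially on spin 1 and satisfies $W_1[f]=W[f]+O(N^{-1})$. Expanding the factor $e^{i\mathbf k\cdot\boldsymbol\sigma_1/N}$ gives

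$$G=G_1+V/N+O(N^{-2}),\qquad G_1=W_1[f],\qquad V=W_1[\nabla f]\cdot\boldsymbol\sigma_1.$$

By (6), $[G_1,V]=O(N^{-1})$, so (5) gives

$$e^{isG}=(1+isV/N)\,e^{isG_1}+O\big((s+s^2)/N^2\big).$$

The state is a product, so $\langle\ell e^{isG_1}\rangle=0$. Factorizing the expectation and applying (11) to $\nabla f$ gives $\langle\ell Ve^{isG_1}\rangle=\Delta_f^2\langle e^{isG_1}\rangle+O(N^{-1/2})$. Also, $\langle e^{isG_1}\rangle=\psi(s)+O(s/N)$. Since $2sN^{-3/2}\le N^{-1}+s^2N^{-2}$, we arrive at

$$\psi'(s)=-\frac{\Delta_f^2s}{N}\psi(s)+O\Big(\frac1N+\frac{s^2}{N^2}\Big).\tag{19}$$

We integrate this equation using

$$\int_0^se^{-\Delta_f^2(s^2-x^2)/2N}\Big(\frac1N+\frac{x^2}{N^2}\Big)dx\le\frac sN\big(1+\Delta_f^{-2}\big),$$

which follows from $x^2\le sx$. With complex conjugation for $s<0$, the result is

$$\big|\langle e^{isW[f]}\rangle-e^{-\Delta_f^2s^2/2N}\big|\le C\big(1+\Delta_f^{-2}\big)\frac{|s|}N\qquad\text{for all real }s.\tag{20}$$

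Now let $F\in C_c^\infty(\mathbb R^2)$ be real, and put $p=\nabla F(I_0)$. In the joint spectral measure of $\hat I$, replacing $F$ by its linear Taylor polynomial changes $\langle e^{iF(\hat I)}\rangle$ by $O(\|F\|_{C^2}/N)$. Replacing $p\cdot\hat I$ by $W[p\cdot I]$ costs $O(|p|/N)$. There are two cases.

If $\rho_0$ is mixed, then $\Sigma>0$, and $\nabla h(\mathbf r_0)$ and $\mathbf r_0$ are independent. For $p\neq0$ we apply (20) to $f=p\cdot(I-I_0)/|p|$, for which $\Delta_f$ is bounded below uniformly in $p$.

If $\rho_0$ is pure, the initial state is an eigenvector of $\mathbf R^2$ with eigenvalue $1+2/N$. We can first drop $p_2$ at a cost $2|p|/N$, and this does not change the Gaussian variance because $\Sigma\mathbf r_0=0$. We then apply (20) to $f=h-h(\mathbf r_0)$, for which $\Delta_f=|\nabla h\times\mathbf r_0|>0$.

In both cases,

$$\langle e^{iF(\hat I)}\rangle=\exp\Big[iF(I_0)-\frac{\Delta_{F\circ I}^2}{2N}\Big]+O\Big(\frac{\|F\|_{C^2}}N\Big).\tag{21}$$

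Accordingly, let $\boldsymbol\xi$ be a centered Gaussian vector with covariance $\Sigma$, and define

$$X=\boldsymbol\xi\cdot\nabla\Omega,\quad Y=\boldsymbol\xi\cdot\nabla\nu,\quad\tilde\Omega=\Omega_0+\frac X{\sqrt N},\quad\tilde\nu=\nu_0+\frac Y{\sqrt N}.\tag{22}$$

The values $\Omega_0,\nu_0$ and the gradients with respect to $\mathbf r$ are taken at $\mathbf r_0$. We write $\mathbb E$ for the average over $\boldsymbol\xi$, and abbreviate $T(\theta,\phi)=T(\mathbf r_0;\theta,\phi)$.

### E. Large $N$ correlation functions

Consider an ordered product $\prod_{j=1}^q\sigma_{i_j}^{\mu_j}(t_j)$ with arbitrary sites, components, and times $|t_j|\le t$.

By (6) and (11), inserting $\Theta^q$ on the left changes its expectation by $O(N^{-1})$. By (7) and the near conservation of $\Theta$, we have $[\Theta,\boldsymbol\sigma_i(t_j)]=O((1+t)/N)$. We may therefore place one $\Theta$ before each factor and substitute (18).

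Next we move every $W$ to the left and every exponential to the right. By (5)–(7) and (10), each exchange costs $O((1+t)/N)$. We obtain a sum of terms $\langle W[f]\,S\,e^{i\hat\Phi}\rangle$, where

- $f$ is a product of entries of the matrices $\eta C_{\alpha_j}$;
- $S$ is a product of $q$ Pauli operators at time zero;
- $\hat\Phi=\Phi(\hat I)$, with $\Phi=\sum_jt_j\omega_{\alpha_j}$.

All error constants in these steps and the next ones decay faster than any power of each $|n_j|$, so they can be summed.

Put $K=W[f]-f(\mathbf r_0)$ and $\Phi_0=\Phi(I_0)$, and write

$$\langle KSe^{i\hat\Phi}\rangle=e^{i\Phi_0}\langle KS\rangle+\langle KS(e^{i\hat\Phi}-e^{i\Phi_0})\rangle.$$

The first term is $O(N^{-1})$ by (11), since at most $q$ sites contribute to $\langle(\mathbf R-\mathbf r_0)S\rangle$. The second is at most $\|K^\dagger\|_2\|\hat\Phi-\Phi_0\|_2=O(t/N)$.

Now average $\hat\Phi$ over conjugation by the Pauli group on the sites of $S$. This produces a Hermitian operator acting trivially on those sites. By (7) and (10), it differs from $\hat\Phi$ by $O(t/N)$. Hence $\langle Se^{i\hat\Phi}\rangle=\langle S\rangle\langle e^{i\hat\Phi}\rangle+O(t/N)$. Together with (21), this gives

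$$\langle W[f]Se^{i\hat\Phi}\rangle=f(\mathbf r_0)\,\langle S\rangle\;\mathbb E\,e^{i\sum_j(n_j\tilde\Omega+l_j\tilde\nu)t_j}+O\Big(\frac{1+t}N\Big).\tag{23}$$

Resumming the modes with (15) proves our first main result.

**Result 1.** *For every Hamiltonian (1), regular $\mathbf r_0$, and integer $q$, there is a constant $C$ such that, for all $N$, all $t$, all sites and components, and all $|t_j|\le t$,*

$$\bigg|\Big\langle\prod_{j=1}^q\sigma_{i_j}^{\mu_j}(t_j)\Big\rangle-\mathbb E\Big\langle\prod_{j=1}^q\big(T(\tilde\Omega t_j,\tilde\nu t_j)\,\boldsymbol\sigma_{i_j}\big)^{\mu_j}\Big\rangle\bigg|\le C\,\frac{1+t}N.\tag{24}$$

To obtain the channel, note that resetting spin 1 to $\rho$ has at most four Kraus operators. Each is a combination of the identity and Pauli matrices with bounded coefficients. The output of (3) is thus a combination of correlators with $q\le3$. Define

$$M(\theta,\phi;\tau)=\mathbb E\,T(\theta+\tau X,\phi+\tau Y).$$

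All norms on qubit maps are equivalent. Therefore $\Lambda_t$ is within $O((1+t)/N)$, in diamond norm, of the random-unitary channel with Bloch matrix

$$M\big(\Omega_0t,\nu_0t;t/\sqrt N\big)=\sum_{n,l}C_{nl}(\mathbf r_0)\,e^{i(n\Omega_0+l\nu_0)t}\,e^{-\frac12(t/t_{nl})^2},\tag{25}$$

where

$$\frac1{t_{nl}^2}=\frac{|\nabla\omega_{nl}|^2-(\mathbf r_0\cdot\nabla\omega_{nl})^2}{N}.\tag{26}$$

Each harmonic decays at its own rate $t/t_{nl}^2$. The same Kraus expansion applies to any fixed number of spins subjected to any fixed number of gates and measurements. Equation (24) therefore also determines the multi-time process tensor [20].

## III. Accuracy and memory of the effective channel

### A. Range of validity

For the KU model with $gz_0>0$ we have $T=Z(\theta)Z_0(\phi)$, where $Z_0$ is rotation about $\mathbf r_0$. The frequencies are $\Omega=2gz$ and $\nu\equiv0$. Equations (25) and (26) then reduce to the dephasing channel and time scale of Ref. [3].

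With $s^\pm=(\sigma^x\pm i\sigma^y)/2$, the exact KU solution is

$$s_i^\pm(t)=s_i^\pm\exp\Big(\pm i\chi t\sum_{j\ne i}\sigma_j^z\Big)=s_i^\pm e^{\pm2igtR_z}+O(t/N).$$

Using this in place of (18), and applying (20) to $f=z-z_0$, also extends (24) to the stationary states with $z_0=0$.

The same solution shows that the error in (24) is optimal. It gives

$$\langle s_1^+(t)\,s_2^+(0)\,s_1^-(t)\rangle=\tfrac14(1+z_0)(x_0+iy_0)\,e^{2i\chi t}.\tag{27}$$

In the effective description the random phases cancel, and the factor $e^{2i\chi t}$ is absent. The error is $\frac12(1+z_0)|x_0+iy_0||\sin\chi t|$, which is of order $t/N$ throughout $1\le t\le\pi/(2|\chi|)$. No other distribution of the rotation frequency would reduce it. The single-spin approximation (25) also fails at a time of order $N$, since the exact coherence revives at $t=\pi/|\chi|$.

As an example with noncommuting terms, take the LMG model $h=gz^2/2+bx$, with $0<2b<g$ and $\mathbf r_0=\mathbf e_z$. On the unit sphere at energy $E$,

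$$\dot z^2=4b^2(1-z^2)-4(E-gz^2/2)^2=g^2(p_+-z^2)(z^2-p_-),$$

where $p_++p_-=4(gE-b^2)/g^2$ and $p_+p_-=4(E^2-b^2)/g^2$. Thus $z=\sqrt{p_+}\,{\rm dn}(g\sqrt{p_+}\,t\,|\,m)$ with $m=1-p_-/p_+$. Its frequency is $\Omega=\pi g\sqrt{p_+}/\mathsf K(m)$, where $\mathsf K$ is the complete elliptic integral of the first kind.

At $E=g/2$ we find $p_+=1$, $m=4b^2/g^2$, $dp_+/dE=0$, and $dm/dE=-4/g$. Also $\Delta_h=b$. The Fourier series of dn then gives

$$\begin{aligned}
\langle\sigma_1^z(t)\rangle&=\frac\pi{2\mathsf K(m)}\sum_{n\in\mathbb Z}\frac{e^{in\pi gt/\mathsf K(m)}\,e^{-\frac12(nt/t_{10})^2}}{\cosh[n\pi\mathsf K(1-m)/\mathsf K(m)]}+O\Big(\frac{1+t}N\Big),\\
t_{10}&=\frac{\sqrt N\,\mathsf K(m)^2}{4\pi b\;d\mathsf K/dm}.
\end{aligned}\tag{28}$$

### B. Information backflow

Reference [3] calls its channel non-Markovian because the decay rate depends on time. A stronger criterion, due to Breuer, Laine, and Piilo [21], asks whether the trace distance between two evolving inputs ever increases. Such an increase also rules out completely positive divisibility [22].

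Let $M_N(t)$ be the linear part of the exact affine Bloch map of $\Lambda_t$. The measure of Ref. [21] on the interval $[0,t_*]$ is

$$\mathcal N_N(t_*)=\max_{|\mathbf u|=1}\int_0^{t_*}\Big(\frac d{dt}|M_N(t)\mathbf u|\Big)_+dt,\tag{29}$$

where $(\cdot)_+$ is the positive part. In the KU model the transverse components contract by the factor $[1-(1-z_0^2)\sin^2\chi t]^{(N-1)/2}$. Hence $\mathcal N_N$ is exactly zero until $t_*=\pi(N-1)/(4|g|)$, in agreement with Ref. [16].

We now compute (29) in general for $t_*=L\sqrt N$. For a curve $\mathbf x\in C^1([0,1],\mathbb R^3)$, let

$$\mathcal V[\mathbf x]=\int_0^1\big(\partial_s|\mathbf x(s)|\big)_+\,ds.$$

This functional is continuous on $C^1$. Indeed, if $\mathbf x_k\to\mathbf x$, the integrands converge wherever $\mathbf x\ne0$. Almost everywhere on the zero set of $\mathbf x$ we have $\dot{\mathbf x}=0$, and there the integrands are at most $|\dot{\mathbf x}_k|\to0$. Dominated convergence applies.

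The first two time derivatives of $M_N$ are bounded uniformly in $N$ and $t$. For the first, this is (8). For the second, commute (8) with $H$. The main term is bounded by (8) and (9), and the remainder is bounded because $\|H\|=O(N)$.

For $t\le L\sqrt N$, compare the two curves

$$s\mapsto M_N(t+s)\mathbf u,\qquad s\mapsto M\big(\Omega_0(t+s),\nu_0(t+s);t/\sqrt N\big)\mathbf u.$$

They differ uniformly by $O(N^{-1/2})$, by (25) and because $M$ is Lipschitz in $\tau$. Their second derivatives are bounded, so they lie in a fixed compact subset of $C^1$ and their $C^1$ distance tends to zero. Their values of $\mathcal V$ therefore differ by $o(1)$, uniformly in $t$ and $\mathbf u$.

Integrating $\mathcal V$ of the first curve over $0\le t\le L\sqrt N$ reproduces the integral in (29) up to $O(1)$. That integral, divided by $\sqrt N$, is consequently

$$\int_0^LU\big(\sqrt N\Omega_0\tau,\sqrt N\nu_0\tau,\tau,\mathbf u\big)\,d\tau+o(1),$$

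where $U(\theta,\phi,\tau,\mathbf u)=\mathcal V[s\mapsto M(\theta+\Omega_0s,\phi+\nu_0s;\tau)\mathbf u]$ is continuous.

Approximate $U$ uniformly by trigonometric polynomials in $(\theta,\phi)$ whose coefficients are polynomials in $(\tau,\mathbf u)$. Terms with nonzero frequency integrate to $O(N^{-1/2})$. The remaining terms give the Haar average over the closure $\mathbb G$ of the line $(\Omega_0s,\nu_0s)$ in the torus. The Haar average of $U$ is continuous in $(\tau,\mathbf u)$ and equals the time average

$$j(\tau,\mathbf u)=\lim_{s_*\to\infty}\frac1{s_*}\int_0^{s_*}\big(\partial_s|M(\Omega_0s,\nu_0s;\tau)\mathbf u|\big)_+\,ds.\tag{30}$$

The convergence is uniform in $\mathbf u$, which proves our second main result.

**Result 2.** *For every Hamiltonian (1), regular $\mathbf r_0$, and $L>0$, the exact channel satisfies*

$$\lim_{N\to\infty}\frac{\mathcal N_N(L\sqrt N)}{\sqrt N}=\kappa(L):=\max_{|\mathbf u|=1}\int_0^Lj(\tau,\mathbf u)\,d\tau.\tag{31}$$

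### C. Interactions that generate memory

Write $P(\theta)=P(I_0,\theta)$. There are two situations in which $\kappa=0$.

First, suppose that ${\rm Var}X=0$. Then $M=P(\theta)Z(\phi)\,\mathbb E[Z(\tau Y)]\,P(0)^{\mathsf T}$, so $|M\mathbf u|$ does not depend on $\theta$ or $\phi$.

Second, suppose that $\mathbf B$ is constant along the orbit. Then (14) gives $T(\theta+\Omega_0s,\phi+\nu_0s)=e^{s[\mathbf B]}T(\theta,\phi)$. The same identity holds for $M$, so again $j=0$.

There are no other cases. Assume that $\kappa(L)=0$ and ${\rm Var}X>0$. Since $U$ is continuous and nonnegative, it vanishes on $\mathbb G$ for all $\tau\le L$ and all $\mathbf u$. The function $s\mapsto|M(\Omega_0s,\nu_0s;\tau)\mathbf u|$ is then nonincreasing. It is also quasiperiodic, so it is constant.

Define $\boldsymbol\zeta$ by $P^{\mathsf T}\partial_\theta P=[\boldsymbol\zeta(\theta)]$, and set

$$\mathbf c(s)=Z(-\nu_0s)\,\boldsymbol\zeta(\Omega_0s),\qquad\boldsymbol\gamma(s)=X\mathbf c(s)+Y\mathbf e_z.$$

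Expanding $|\mathbb ET\mathbf u|^2=1-\mathbb E|T\mathbf u-\mathbb ET\mathbf u|^2$ for small $\tau$ gives

$$|M(\Omega_0s,\nu_0s;\tau)\mathbf u|^2=1-\tau^2\,\mathbb E\big|\boldsymbol\gamma(s)\times P(0)^{\mathsf T}\mathbf u\big|^2+O(\tau^3).$$

The quadratic form in this expression is $({\rm tr}\,\Gamma)1-\Gamma$, where $\Gamma=\mathbb E\,\boldsymbol\gamma\boldsymbol\gamma^{\mathsf T}$. It is independent of $s$, and taking its trace shows that $\Gamma$ is too. With $\mathbf c_\perp=(c_x,c_y)$, two blocks of $\Gamma$ are

$$\Gamma_{\perp\perp}=({\rm Var}X)\,\mathbf c_\perp\mathbf c_\perp^{\mathsf T},\qquad\Gamma_{\perp z}=\big(c_z{\rm Var}X+{\rm Cov}(X,Y)\big)\,\mathbf c_\perp.$$

The vector $\mathbf c_\perp$ never vanishes, because $\partial_\theta(P\mathbf e_z)\ne0$ on a regular orbit. The first block and continuity force $\mathbf c_\perp$ to be constant. The second block then forces $c_z$ to be constant. By (14),

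$$T_s^{\mathsf T}\dot T_s=P(0)\,[\Omega_0\mathbf c+\nu_0\mathbf e_z]\,P(0)^{\mathsf T}$$

is constant. Thus $T_s$ is a one-parameter group, and (12) shows that $\mathbf B$ is constant along the orbit. We have proved that, for every regular $\mathbf r_0$ and every $L>0$,

$$\kappa(L)>0\iff{\rm Var}X>0\ \text{ and }\ \mathbf B(\mathbf r(t))\text{ is not constant}.\tag{32}$$

We next show that both conditions are generic whenever (2) is nonlinear, meaning that $\mathbf v$ has degree $d\ge2$.

Inside the Bloch ball, ${\rm Var}X=0$ is equivalent to $\nabla\Omega=0$. The frequency is analytic on the open set of regular points of $\mathbb R^3$, by the implicit function theorem. If $\nabla\Omega$ vanished on a set of positive measure, $\Omega$ would equal a constant $\Omega_*$ on an open set. The flow at time $2\pi/\Omega_*$ would be the identity there, and by analyticity on all of $\mathbb R^3$. Every regular frequency would then be an integer multiple of $\Omega_*$, so $\Omega$ would be locally constant.

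This is impossible. Let $h^{(k)}$ be the homogeneous parts of $h$. The rescaled field $\varrho^{-d}\mathbf v(\varrho\mathbf r)$ is generated by $\sum_{k\le d}\varrho^{k-d}h^{(k)}$, which tends to $h^{(d)}$ as $\varrho\to\infty$. The limiting field is nonzero, so it has a regular point $\mathbf r_*$. Regular level curves persist under small perturbations, with continuously varying period. Hence $\varrho\mathbf r_*$ is regular for all large $\varrho$, and $\Omega(\varrho\mathbf r_*)$ grows as $\varrho^{d-1}$ along this ray. Therefore ${\rm Var}X>0$ almost everywhere.

For the second condition, let $\mathsf A$ be the Hessian of $h$, so that $\dot{\mathbf B}=2\mathsf A\mathbf v$. This polynomial is either nonzero almost everywhere or identically zero. Suppose that $\mathsf A\mathbf v\equiv0$. Differentiating in any direction $\mathbf e$ and contracting with $\mathbf v$ gives $\partial^3h(\mathbf e,\mathbf v,\mathbf v)=0$. Differentiating $\mathsf A\mathbf v=0$ along the flow then gives $\mathsf A\dot{\mathbf v}=0$, where $\dot{\mathbf v}=\mathbf B\times\mathbf v$.

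Wherever $\mathbf v\ne0$, the vectors $\mathbf v$ and $\mathbf B\times\mathbf v$ span the plane orthogonal to $\mathbf B$. Since $\mathsf A$ is symmetric and annihilates this plane, every derivative of $\mathbf B$ is parallel to $\mathbf B$. So $\mathbf B$ has a fixed direction $\mathbf a$ on an open set, and the polynomial $\mathbf a\times\nabla h$ vanishes identically. Thus $h$ depends only on $\mathbf a\cdot\mathbf r$. Conversely, for such $h$ the flow conserves $\mathbf a\cdot\mathbf r$ and hence $\mathbf B$. This completes the classification.

**Result 3.** *Suppose that the mean-field equation (2) is nonlinear. If $h$ depends on a single spin component, then $\kappa=0$ for every regular state. Otherwise $\kappa(L)>0$ for every $L>0$ and almost every $\mathbf r_0$ in the Bloch ball.*

Criterion (32) also applies directly to pure states, for which ${\rm Var}X=(\partial_E\Omega)^2|\nabla h\times\mathbf r_0|^2$. Consider any two-body model $h=\frac12\mathbf r\cdot\mathsf A\mathbf r+\mathbf b\cdot\mathbf r$ with $\mathsf A\ne0$, and suppose that $\mathbf B$ is constant on even one regular orbit. The velocities on that orbit span at least a plane, so $\mathsf A=g\,\mathbf a\mathbf a^{\mathsf T}$ and the orbit is a circle about $\mathbf a$. On this circle $0=\mathbf a\cdot\mathbf v=2(\mathbf a\times\mathbf b)\cdot\mathbf r$, which forces $\mathbf b\parallel\mathbf a$.

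Every interacting two-body model other than KU with a longitudinal field therefore has $\kappa>0$ for every regular pure state with $\partial_E\Omega\ne0$. In particular, the quench (28) has backflow of order $\sqrt N$ for every transverse field $0<b<g/2$.

A solvable example shows why the second frequency matters. Take $h=(gz^2+\lambda|\mathbf r|^2)/2$, which for $\lambda=-g$ is the cavity spin-exchange interaction [23]. For a pure symmetric initial state, the added term is a constant, and the magnetization is exactly that of the KU model.

The channel is nevertheless different. For $gz_0>0$ and $|z_0|<1$ we have $T=Z(\theta)e^{\phi[\mathbf r_0]}$, $\nu_0=2\lambda$, and $Y=0$. Let $\delta=e^{-2g^2(1-z_0^2)\tau^2}$ and take $\mathbf u\perp\mathbf r_0$. Then

$$|M\mathbf u|^2=\delta^2+(1-\delta^2)(1-z_0^2)\cos^2(\phi-\phi_{\mathbf u})$$

for a fixed phase $\phi_{\mathbf u}$. This rises twice in each period of $\phi$, so

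$$j(\tau,\mathbf u)=\frac{2|\lambda|}\pi\Big(\sqrt{1-z_0^2(1-\delta^2)}-\delta\Big).\tag{33}$$

For $\lambda\ne0$ this rate is positive at every $\tau>0$, and it tends to a nonzero limit after the transverse magnetization has collapsed. Two models with identical magnetization can thus have backflow zero and of order $\sqrt N$ over the same interval.

## IV. Conclusions

We have derived the few-spin dynamics generated by an arbitrary collective qubit Hamiltonian of the form (1). It is a Gaussian mixture of quasiperiodic rotations, determined by the mean-field orbit and the gradients of two frequencies. The error is $O((1+t)/N)$, which is optimal for multi-time correlations. The dephasing channel of Ref. [3] is the special case with a single harmonic and no second frequency.

That special case is not representative of the memory in collective systems. Outside the single-axis family, nonlinear models generically accumulate backflow of order $\sqrt N$ during dephasing, even though the channel becomes unitary at every fixed time. Equation (24) also identifies the nature of this memory. For $t=o(N)$, any fixed number of local operations is reproduced by two classical random numbers. The revivals are therefore of the kind that classical noise can produce without back-action [24].

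The constants in our bounds depend on the Hamiltonian and the initial state, and we have not evaluated them numerically. Separatrices and general fixed points are not covered. At times of order $N$, the back-action seen in (27) requires a different description. These regimes, together with qudit ensembles and spatially structured couplings, remain open.
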